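# The first-order convergence law for attachment graphs: a sharp threshold at the Barabási–Albert model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malyshkin and Zhukovskii proved the first-order convergence law for uniform attachment with bounded degrees, and left open whether it holds for the classical preferential attachment graph. We show that it does not. For the Bollobás–Riordan and sequential models with $m\ge2$ edges per vertex and attachment weight $\deg+\delta$, the law holds if and only if $\delta>0$. We also extend the bounded-degree theorem to arbitrary positive attachment weights and to unbounded degrees in the uniform case.

## 1. Introduction

### Models

Fix $m\ge2$ and a weight function $f$. The multigraph $G_{t+1}$ is obtained from $G_t$, whose vertex set is $[t]$, by adding the vertex $t+1$ and drawing $m$ edges from it, one after another. Each endpoint is chosen in $[t]$ with probability proportional to $f(\text{degree})$, under one of four rules.

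- **(D)** Degrees are those of $G_t$, and endpoints already chosen by $t+1$ are excluded.
- **(I)** Degrees are those of $G_t$, and nothing is excluded.
- **(S)** Degrees are updated after each draw.
- **(BR)** Here $f(k)=k+\delta$. The rule is (S), except that in the $j$th draw $t+1$ may choose itself, with weight equal to its current degree plus $1+j\delta/m$.

Rule (BR) with $\delta=0$ is the Bollobás–Riordan formalisation [3] of the Barabási–Albert graph. Edges are oriented from the younger end, the *child*, to the older end, the *parent*. We write $G_\infty=\bigcup_t G_t$.

Sentences are first-order in adjacency and equality, and are evaluated in the underlying simple undirected graph. The *convergence law* says that $\mathbb P(G_n\models\varphi)$ converges for every sentence $\varphi$. We write "whp" for "with probability tending to 1".

### Previous results

Kleinberg and Kleinberg [6] showed that preferential attachment has no zero–one law for $m\ge3$. Convergence for sentences with few variables was proved in [9, 11].

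Malyshkin and Zhukovskii [12] proved the full convergence law for rule (D) with $f(k)=\mathbf 1_{k<d}$ and $d>2m$. Malyshkin [10] treated $d=2m$. The paper [12] lists uniform attachment without a degree bound and the Bollobás–Riordan graph as open cases.

The strongest later statement I know is Theorem 1.1 of Özdemir's preprint [13]. It asserts the convergence law for rule (S) with $f\equiv1$ or $f(k)=k+\delta$, $\delta\ge0$. The preprint suggests that this extends to rule (I).

### New results

Let $\operatorname{tow}(0)=1$ and $\operatorname{tow}(i+1)=2^{\operatorname{tow}(i)}$.

**Theorem 1.** *Let $f(k)=k+\delta$ with $-m<\delta\le0$. Use rule (BR), started from one vertex with $m$ loops, or rule (S), started from two vertices joined by $m$ edges. There is a sentence $\varphi$ such that, as $j\to\infty$,*
$$\mathbb P(G_{\operatorname{tow}(12j+6)}\models\varphi)\to1,\qquad \mathbb P(G_{\operatorname{tow}(12j)}\models\varphi)\to0 .$$
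*Moreover, no algorithm separates the sentences with limit probability $1$ from those with limit probability $0$.*

**Theorem 2.** *In each of the following cases the convergence law holds, from any fixed initial graph for which the process is well defined.*

- **(C)** *For some $d>2m$, $f$ is arbitrary and positive on $\{0,\dots,d-1\}$ and zero from $d$ on. The rule is (D) or (S).*
- **(U)** *$f\equiv1$. The rule is (D), (I) or (S).*
- **(A)** *$f(k)=k+\delta$ with $\delta>0$. The rule is any of the four.*

**Corollary.** *For rules (BR) and (S) with $f(k)=k+\delta$, $\delta>-m$, started as in Theorem 1, the convergence law holds if and only if $\delta>0$.*

Theorem 1 answers the question of [12] about the classical model negatively. It also shows that the statement of [13] is false at the endpoint $\delta=0$, which is $\alpha=0$ in the notation of that paper.

Theorem 2 contains the main theorem of [12] and the rest of the statement of [13]. Its new cases are (C) beyond the model of [12], (U) under (D), and (A) under (D), (I) and (BR). No result of [12] or [13] is used. Rules (D) and (I) with $\delta\le0$ are not treated here.

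Several ideas come from earlier work. Deriving non-convergence from interpreted arithmetic follows Shelah and Spencer [14]. The urn representation is that of Berger, Borgs, Chayes and Saberi [2]. Large subdivided cliques in these graphs were found in [4], and the rarity of small dense subgraphs was used in [6]. The decomposition into trees, cycles and an initial core follows [8, 12, 13].

Notation in Sections 2 and 3 is local to each section.

## 2. Proof of Theorem 1

We show that a bounded number of parameters can define any small set of old vertices, and any relation on such a set. We then give a first-order condition that forces such a set to be large.

### 2.1 Conditionally independent edges

Put $\gamma=m/(2m+\delta)\in[1/2,1)$. For $t\ge2$, let $\pi_{t,j}$ be the endpoint of the $j$th edge of $t$.

**Lemma 3.** *Let $\eta=(1+\delta/m)/3$. There is a random environment, given which the $\pi_{t,j}$ are independent. For almost every environment there are $K$ and $W_v>0$ such that, with $w_v=W_vv^{-\gamma}$, the conditional probabilities satisfy*
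$$\mathbb P(\pi_{t,j}=v)\le Kw_vt^{\gamma-1}\ \ (v\le t),\qquad \mathbb P(\pi_{t,j}=v)\ge K^{-1}w_vt^{\gamma-1}\ \ (v<t),\tag{1}$$
*and*
$$\sum_{v\le N}(W_v^3+W_v^{-\eta})\le KN\quad\text{for all }N.\tag{2}$$

*Proof.* Both processes are urns. A draw picks a colour in proportion to its weight and adds $1$ to that weight. Colour $u\ge2$ enters with weight $a$, at a moment when the earlier colours have deterministic total weight $b_u$.

For (S), the colours are the vertices, $a=m+\delta$, and $b_u=(2m+\delta)(u-1)-m$. For (BR), a vertex is a block of $m$ consecutive colours, one colour enters just before each draw, $a=1+\delta/m$, and $b_u=(2+\delta/m)(u-1)$.

The environment consists of $\psi_1=1$ and independent $\psi_u\sim\mathrm{Beta}(a,b_u)$. Given these, let the draws be independent, with a draw among colours $1,\dots,N$ picking $u$ with probability $\psi_u\prod_{u<i\le N}(1-\psi_i)$. This has the same law as the urn. Indeed, suppose a finite sequence of draws contains $x_u$ draws of $u$, and $y_u$ draws of earlier colours after $u$ enters. Both descriptions give it probability
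$$\prod_{u\ge2} a^{(x_u)}b_u^{(y_u)}/(a+b_u)^{(x_u+y_u)},$$
where $a^{(x)}$ denotes the rising factorial.

We have $\mathbb E\psi_u=(1-\gamma)/u+O(u^{-2})$ and $\mathbb E\psi_u^2=O(u^{-2})$. Thus $\sum(\psi_u-\mathbb E\psi_u)$ and $\sum\psi_u^2$ converge almost surely. Consequently $N^{1-\gamma}\prod_{2\le i\le N}(1-\psi_i)$ has a positive finite limit. This gives (1) with $W_v=v\sum_u\psi_u$, summed over the colours of $v$.

The $W_v$ are independent. Since $2\eta<a$, the moments $\mathbb EW_v^6$ and $\mathbb EW_v^{-2\eta}$ are bounded. Kolmogorov's strong law gives (2). ∎

Fix such an environment. Constants $c,C>0$ may depend on it, but the constants $A,B,B_1,b,J$ below depend only on $m$ and $\delta$. Our sentences will therefore not depend on the environment. By bounded convergence, it suffices to prove the limits conditionally.

With $A=\gamma+1/\eta$, condition (2) and dyadic summation give
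$$cv^{-A}\le w_v\le C,\qquad \sum_v v^{1/4}w_v^3<\infty,\qquad \sum_{v\le N}(w_v^2+w_vv^{\gamma-1})\le C\log(2N).\tag{3}$$
Call $v$ *regular* if $1/K'\le W_v\le K'$. By (2), we can fix $K'$ so that at least half the vertices of each interval $(N,2N]$ are regular.

Put
$$L=\sum_{t\le n}t^{2\gamma-2},\qquad s=\lfloor\sqrt{\log L}\rfloor,\qquad H=\lfloor\log^{(4)}n\rfloor,\qquad k=\lfloor\log^{(6)}n\rfloor,$$
where $\log^{(i)}$ is the iterated binary logarithm. Then $L\asymp\log n$ if $\delta=0$, and $L\asymp n^{2\gamma-1}$ if $\delta<0$. For a vertex set $T$, write $\|T\|=\prod_{x\in T}x$.

### 2.2 Private common neighbours

**Lemma 4.** *There is $B$ with the following property. Put $g(h)=h^B$ if $\delta<0$, and $g(h)=\exp(h^B)$ if $\delta=0$. Almost surely, for all large $h$, all distinct $x,y\le h$, and every set $U\ni x,y$ of at most $h$ vertices, some $t\le g(h)$ outside $U$ has exactly $x$ and $y$ as its neighbours in $U$.*

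*Proof.* The *petal* of $t$ is $\{t\}\cup\{\pi_{t,j}:j\ge3\}$. Scan the vertices $h^{3/(1-\gamma)}<t\le g(h)$ in order. Accept $t$ if $\pi_{t,1}=x$, $\pi_{t,2}=y$, and its petal misses all previously accepted petals. Stop after $h^2$ acceptances.

At most $mh^2$ vertices are forbidden, and a draw picks each with probability $O(h^{-3})$. So $t$ is accepted with conditional probability at least $ch^{-2A}t^{2\gamma-2}$. For a suitable $B$ and large $h$, these bounds sum to at least $h^3$. By Chernoff's bound and Borel–Cantelli, for all large $h$ every pair $x,y\le h$ has $h^2$ disjoint accepted petals.

The set $U$ together with its parents has at most $(m+1)h<h^2$ elements, so it misses one of these petals. The corresponding $t$ works. ∎

### 2.3 Coding sets

Two vertices, possibly equal, are *linked* if they have a common neighbour in $G_n$. Let $r=2m+5$. A *code* is a tuple $(z_1,\dots,z_r)$ such that

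- its entries are pairwise at distance at least $3$, and
- every vertex linked to at least $m+3$ entries is linked to all of them.

The set of vertices linked to all entries is *coded* by the tuple. First-order formulas can quantify over coded sets.

**Lemma 5.** *Let $b=(1-\gamma)/(16Ar)$. Whp every $T$ with $|T|\le s$ and $\|T\|\le L^b$ is coded. In particular, whp every subset of $[s]$ is coded.*

*Proof.* Let $\theta\in(0,1)$ be a small constant chosen below. The constants $c,C$ in this proof do not depend on it. Put $N=\lceil(L/\theta)^{1/\gamma}\rceil$. Then $L\le N=o(n)$ and $\sum_{t\le2N}t^{2\gamma-2}=o(L)$. Fix a set $Z$ of $M=\lfloor L^{(1-\gamma)/4}\rfloor$ regular vertices in $(N,2N]$.

*First exposure.* Reveal all edges of $G_n$ meeting $Z$, with their indices $(t,j)$. For $z\in Z$, let
$$Q_z=\{t\in(2N,n]:\pi_{t,1}=z,\ \pi_{t,2}\notin Z\}.$$
We claim that whp the vertices of $Z$ are pairwise at distance at least $3$, and
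$$\sum_{t\sim z}t^{\gamma-1}\le C\theta,\qquad \sum_{t\in Q_z}t^{\gamma-1}\ge c\theta\qquad(z\in Z).\tag{4}$$

By (1) and (3), two given vertices of $Z$ are within distance $2$ with probability at most
$$C\Big(N^{-1}+\sum_{t\le2N}(w_tN^{\gamma-1}+N^{-1})^2+N^{-2\gamma}L\Big)=O(N^{\gamma-1}).$$
Since $M^2N^{\gamma-1}\to0$, the first assertion follows.

The parents of $z$ contribute $O(N^{\gamma-1}\log N)$ in expectation to the first sum in (4). The contribution of the children, and also the second sum, are sums of independent terms bounded by $N^{\gamma-1}$, with means between $c\theta$ and $C\theta$. Their variances are $O(N^{\gamma-1})$. Markov's and Chebyshev's inequalities and a union bound over $Z$ give (4).

*Second exposure.* Condition on an outcome satisfying the claim. The unrevealed $\pi_{t,j}$ are independent and conditioned to avoid $Z$. Since $\mathbb P(\pi_{t,j}\in Z)=O(M/N)$, (1) still holds for $v\notin Z$, with $2K$ in place of $K$.

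Let $\Gamma_z$ be the set of vertices other than $z$ that are parents of a neighbour of $z$. The neighbourhoods of the vertices of $Z$ are disjoint, so the sets $\Gamma_z$ depend on disjoint families of unrevealed variables.

Fix $T$. It lies below $N$. Each term of (4) indexed by $Q_z$ is $o(1/s)$, so we can choose disjoint sets $Q_{z,x}\subseteq Q_z$, for $x\in T$, with $\sum_{t\in Q_{z,x}}t^{\gamma-1}\ge c\theta/s$. Let $E_z$ be the event that for each $x\in T$ some $t\in Q_{z,x}$ has $\pi_{t,2}=x$. Then
$$\mathbb P(E_z)\ge(c\theta/s)^s\|T\|^{-A}\ge L^{-Ab-o(1)}.$$
Setting one variable to a value $y\notin T$ cannot make $E_z$ more likely. Hence conditioning on $E_z$ does not increase the probability of that value. By (4),
$$\mathbb P(y\in\Gamma_z\mid E_z)\le C\theta w_y\qquad(y\notin T).$$

Call an $r$-tuple of distinct vertices of $Z$ *successful* if all its events $E_z$ hold and no $y\notin T$ lies in three of its sets $\Gamma_z$. Choose $\theta$ so that $\binom r3(C\theta)^3\sum_y w_y^3\le1/2$. For large $n$, a tuple is then successful with probability at least $\frac12L^{-Abr-o(1)}\ge M^{-1/2}$.

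A successful tuple codes $T$. Every element of $T$ is linked to all its entries. Conversely, suppose $y$ is linked to $m+3$ entries. The corresponding common neighbours are distinct, and at most $m$ of them are parents of $y$. So $y$ lies in three of the sets $\Gamma_z$, and therefore $y\in T$.

Disjoint tuples are independent, so $T$ fails to be coded with probability at most $\exp(-\sqrt M/(2r))$. There are at most $(L+1)^s$ sets $T$, and a union bound proves the first statement. The second follows from $s!=L^{o(1)}$. ∎

### 2.4 The sentence

For coded sets $S,T$, define a symmetric relation $R_T$ on $S$ as follows. For $x\ne y$, $R_T(x,y)$ holds if $x$ and $y$ have a common neighbour in $T\setminus S$. Also, $R_T(x,x)$ holds if $x\in T$.

Call a coded set $S$ *rich* if every symmetric relation on $S$ equals $R_T$ for some coded $T$. This is a first-order condition. By finiteness, it suffices to say that the empty relation is represented, and that adding one unordered pair or one diagonal pair to a represented relation gives a represented relation.

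*Whp every $S\subseteq[H]$ is rich.* Given a symmetric relation $R$ on $S$, apply Lemma 4 with $U=S$ and $h=H$ to each off-diagonal pair of $R$. Let $T$ consist of the resulting vertices and of all $x$ with $R(x,x)$. Then $R_T=R$. Since $g(H)\le s$ for large $n$, Lemma 5 codes both $S$ and $T$.

On a rich set, we can quantify in first-order logic over all subsets and all symmetric relations. We can also quantify over linear orders. The symmetric relation $i+j\ge N-1$ on $\{0,\dots,N-1\}$ has strictly nested rows, and inclusion of rows recovers the order. Given an order, any binary relation is described by two symmetric ones.

Use an order to identify a rich set $S$ with $\{0,\dots,|S|-1\}$. The partial functions $2i$, $2^i$ and $\operatorname{tow}(i)$, each defined where its value is below $|S|$, are characterised in turn by their recursions. Residues modulo $12$ are definable by quantifying over subsets. Hence, with $\ell(N)=\max\{i:\operatorname{tow}(i)<N\}$, the following is a first-order property of rich sets:
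$$|S|\ge2\quad\text{and}\quad \ell(|S|)\bmod12\in\{0,\dots,5\}.\tag{5}$$

**Proposition 6.** *There are first-order formulas defining a family of rich sets, called candidates, and a relation $\prec$ on candidates, such that:*

1. *$S\prec S'$ implies $|S|<|S'|$;*
2. *whp a candidate exists, and every candidate $S$ with $|S|\le k$ satisfies $S\prec S'$ for some candidate $S'$.*

*Proof of Theorem 1.* Let $\varphi$ say that some $\prec$-maximal candidate satisfies (5). Whp maximal candidates exist, and all of them have $k<|S|\le n$. For $n=\operatorname{tow}(i)$, this gives $i-6\le\ell(|S|)\le i-1$. Thus $\varphi$ holds whp along $i\equiv6\pmod{12}$ and fails whp along $i\equiv0\pmod{12}$.

For a sentence $\chi$, consider the sentence "some nonempty rich set carries a graph satisfying $\chi$". It holds whp if $\chi$ has a finite graph model, and never holds otherwise. Having a finite graph model is undecidable by Trakhtenbrot's theorem (see [7]). This proves the last assertion. ∎

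It remains to prove Proposition 6. The two ranges of $\delta$ need different arguments.

### 2.5 Proposition 6 for $\delta=0$

Form $G^*$ from the simple graph $G_n$ by joining the two neighbours of every vertex that has exactly two neighbours. Call $S$ *closed* if every $x\in S$ has at least three neighbours in $G_n$, and at least three $G^*$-neighbours in $S$. The candidates are the closed rich sets, and $\prec$ is strict inclusion.

**Claim 1.** *Whp every closed set of size at most $k$ lies in $[H]$.*

Put $a_v=C(1+W_v)/\sqrt v$. By (1), any specified set of distinct edges $uv$ is present with probability at most $\prod a_ua_v$. By (2), the $a_v$ are bounded and $\sum_{v>h}a_v^3\le Ch^{-1/2}$.

Let $\mu_t=\sum_{t<u\le n}\mathbb P(\pi_{u,1}=t)$. For $t\le n/2$ we have $\mu_t\ge cW_t\sqrt{n/t}$. Using $e^{-\mu}\le C\mu^{-\eta}$ and (2),
$$\sum_{t\le n}a_t^2e^{-\mu_t}\le C+Cn^{-\eta/2}\sum_{t\le n/2}(1+W_t)^2W_t^{-\eta}t^{\eta/2-1}\le C.\tag{6}$$

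A closed set $S$ supports a graph $F$ of minimum degree at least $3$ in which each edge is either an edge of $G_n$ or a path through a vertex $t$ with exactly two neighbours. These vertices $t$ are distinct and lie outside $S$.

Fix such a configuration with $|S|\le k$. It has at most $k^2$ vertices. No vertex outside it may send its first edge to one of the vertices $t$. This event is independent of the edges inside the configuration, and has probability at most $e^{k^2}\prod_te^{-\mu_t}$.

Sum over the vertices $t$ using (6). Each $x\in S$ contributes $a_x^{\deg_Fx}\le C^ka_x^3$. There are at most $3^{k^2}$ choices for $F$ and the kinds of its edges. The expected number of configurations with $S\not\subseteq[H]$ is therefore at most
$$C^{k^2}\sum_{x>H}a_x^3\le C^{k^2+1}H^{-1/2}=o(1),$$
because $k^2=o(\log H)$.

**Claim 2.** *Whp $G^*[H]$ has at least $(2+c)H$ edges.*

Vertex $t$ draws a loop or repeats an endpoint with probability $O(t^{-1/2})$. So whp $G_H$ has $mH-o(H)$ distinct edges, which settles $m\ge3$.

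Let $m=2$ and condition on $G_H$. The set $\mathcal P$ of non-adjacent pairs of regular vertices in $(H/2,H]$ has size $\Theta(H^2)$. A vertex $t\in(n/2,n]$ has a given pair from $\mathcal P$ as its parents with probability $\Theta(1/(Hn))$. Independently, a regular such $t$ is childless in $G_n$ with probability at least $c$.

For regular $t\in(n/2,n]$, let $I_t$ indicate that $t$ is childless and its parents form a pair in $\mathcal P$. Then $\sum\mathbb EI_t=\Theta(H)$. For $t\ne t'$,
$$\mathbb EI_tI_{t'}\le(1+O(1/n))\,\mathbb EI_t\,\mathbb EI_{t'}.$$
This follows by applying $1-p-p'\le(1-p)(1-p')$ to each draw made by a vertex other than $t,t'$. Chebyshev's inequality gives $\sum I_t\ge cH$ whp.

The expected number of pairs $t,t'$ sharing a pair of parents in $\mathcal P$ is $O(1)$. So whp at least $cH$ pairs of $\mathcal P$ are edges of $G^*$, proving Claim 2.

Now delete vertices of degree at most $2$ from $G^*[H]$ until none remain, and let $S'$ be the remaining set. By Claim 2 it spans at least $cH$ edges, so $|S'|>k$. By Lemma 4, whp every vertex of $[H]$ has at least three neighbours in $G_n$. Thus $S'$ is closed, and it is rich because it lies in $[H]$. It contains every closed subset of $[H]$. By Claim 1, it strictly contains every candidate of size at most $k$. ∎

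### 2.6 Proposition 6 for $\delta<0$

**Lemma 7.** *There is $B_1$ such that whp every coded set $S$ with $|S|\le k$ has $\|S\|\le n^{B_1}$.*

*Proof.* Call $z$ *light* if $w_z\sum_{z<t\le n}t^{2\gamma-2}\le\log^2n$. If $z$ is not light and $x\le k+1$, the probability that no $t>\max(x,z)$ has $\pi_{t,1}=x$ and $\pi_{t,2}=z$ is at most $\exp(-ck^{-A}\log^2n)$. So whp every vertex that is not light is linked to all of $[k+1]$.

Suppose this holds, and let $S$ be coded with $|S|\le k$. Some vertex of $[k+1]$ is outside $S$, so it is linked to at most $m+2$ entries of the code. Hence at least $m+3$ entries are light, say $z_1,\dots,z_{m+3}$.

Remove from $S$ the at most $(m+3)m^2$ grandparents of these entries. A remaining $x$ is linked to them through $m+3$ distinct vertices, of which at least three are children of $x$. Since $x$ is not a grandparent of any $z_i$, each of these three is a common child of $x$ and some $z_i$. Assign three such children to $x$.

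A child is assigned to at most $m$ vertices. Greedy colouring therefore splits the remaining vertices into $3m$ sets, in each of which all assigned children are distinct.

Fix the light entries and a set $V$. By (1) and independence of the draws of different vertices, $V$ has such a system of distinct children with probability at most $\prod_{x\in V}(Cw_x\log^2n)^3$. Sum over the entries and over all $V$ with $|V|\le k$ and $\|V\|>n^{4(m+4)}$. By (3), the total is at most
$$n^{m+3}\,n^{-(m+4)}\Big(1+C\log^6n\sum_xx^{1/4}w_x^3\Big)^k=n^{-1+o(1)}.$$
So $B_1=(m+3)m^2+12m(m+4)$ works. ∎

Let the candidates be all rich sets. For a constant $J$ chosen below, put $S\prec S'$ if there are coded sets $T_1,\dots,T_J$ and vertex pairs $(u_1,v_1),\dots,(u_J,v_J)$ such that
$$\Big\{(x,y)\in S\times S':\ x,y\text{ have a common neighbour in }\textstyle\bigcup_iT_i,\text{ or }(x,y)=(u_i,v_i)\text{ for some }i\Big\}$$
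is the graph of an injective, non-surjective map $S\to S'$. This is first-order and implies $|S|<|S'|$.

Assume the conclusions of Lemmas 4, 5 and 7, and let $S$ be a candidate with $|S|\le k$. Choose $S'\subseteq[2k+1]\setminus S$ of size $|S|+1$, which is rich, and an injection $\iota:S\to S'$.

Call $x\in S$ *exceptional* if $(xH)^B>L^{b/2}$. Since $L\asymp n^{2\gamma-1}$, Lemma 7 bounds the number of exceptional vertices in terms of $m,\delta$ for large $n$. List their pairs $(x,\iota(x))$ among the $(u_i,v_i)$, and take any unused $u_i$ outside $S$.

For every other $x$, apply Lemma 4 with $U=S\cup S'$ and $h=\max(x,H)$. It gives $t_x\le(xH)^B\le L^{b/2}$ whose neighbours in $U$ are exactly $x$ and $\iota(x)$. The set $T$ of these vertices satisfies
$$\|T\|\le(\|S\|H^k)^B\le n^{BB_1+1}.$$
Split $T$ greedily into parts with product at most $L^b$, all but one having product greater than $L^{b/2}$. The number of parts is bounded in terms of $m,\delta$, and each part is coded by Lemma 5. Thus $S\prec S'$ for a suitable $J=J(m,\delta)$. ∎

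## 3. Proof of Theorem 2

Put $\gamma=m/(2m+\delta)<1/2$ in case (A), and $\gamma=0$ in cases (C) and (U). Loops and double edges count as cycles. Vertices of the initial graph are called *initial*.

### 3.1 Total weight and small subgraphs

Let $Z$ be the total weight of the eligible vertices in a draw made by $t+1$. Given $\lambda$ and $\eta_t$, call time $t$ *good* if $G_t$ guarantees $|Z/(\lambda t)-1|\le\eta_t$ in all $m$ draws. Otherwise call it *bad*.

**Lemma 8.** *Always $ct\le Z\le Ct$. There are $\lambda>0$, independent of the initial graph, and $\eta_t\to0$ such that $\mathbb P(t\text{ is bad})=O(t^{-K})$ for every $K$. In (A) we may take $\lambda=2m+\delta$ and $\eta_t=t^{-\kappa}$ for some $\kappa\in(0,1)$. In (U) we may take $\lambda=1$, with no bad times.*

*Proof.* In (U), and in (A) under rules other than (D), $Z=\lambda t+O(1)$.

In (A) under (D), degrees are at most $t+O(1)$, so $Z\ge(m+1)t$ for large $t$. If $F$ is the weight of a vertex, a draw multiplies $\mathbb EF^{(b)}$ by at most $1+b/((m+1)t)$. Thus $\mathbb EF^b\le C_bt^{bm/(m+1)}$ for every positive integer $b$. Put $\kappa=1/(4m+4)$. By Markov's inequality the maximum degree is at most $t^{1-2\kappa}$, except with probability $O(t^{-K})$. This suffices.

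In (C), at most $2mt/d+O(1)$ vertices have degree at least $d$, so $Z\ge ct$. We use a time change familiar from urn theory [1]. Let $y=(y_m,\dots,y_{d-1})$ count vertices by degree, and write $\langle f,y\rangle=\sum f(k)y_k$. The increments of $y$ are bounded, with conditional mean $mQy/\langle f,y\rangle+O(1/t)$, where
$$(Qy)_m=\langle f,y\rangle/m-f(m)y_m,\qquad (Qy)_k=f(k-1)y_{k-1}-f(k)y_k\quad(m<k<d).$$
The matrix $Q$ is irreducible with nonnegative off-diagonal entries. By Perron–Frobenius, the direction of $e^{sQ}y$ converges to a fixed direction as $s\to\infty$, uniformly over nonzero $y\ge0$.

Run the equation $y'=mQy/\langle f,y\rangle$ from time $\xi t$ to time $t$, starting at the actual counts. The quantity $\sum(d-k)y_k$ has derivative $d-2m>0$. The equation is a time change of $y'=Qy$, with elapsed internal time at least $c\log(1/\xi)$. Its solution at time $t$, divided by $t$, therefore tends to a fixed vector $y^*\ne0$ as $\xi\to0$, uniformly in the starting counts.

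For fixed $\xi,\zeta>0$, Azuma's and Gronwall's inequalities keep the process within $\zeta t$ of this solution, except with probability exponentially small in $t$. Take $\lambda=\langle f,y^*\rangle$ and let $\eta_t\to0$ sufficiently slowly. ∎

Put $p(i,j)=\min(i,j)^{-\gamma}\max(i,j)^{\gamma-1}$.

**Lemma 9.** *A multigraph $H$ with $e$ edges on specified vertices is contained in $G_\infty$ with probability at most $C_e\prod_{ij\in E(H)}p(i,j)$.*

*Proof.* Edges of the initial graph affect only the constant. In (C) and (U), a draw by $j$ picks a given vertex with conditional probability $O(1/j)$, which suffices.

In (A) we use the rising-factorial method of Bollobás and Riordan. Let $F_v$ be the current weight of $v$, and let $b_v(t)$ count the edges of $H$ from $v$ to vertices greater than $t$. Set
$$Y_t=\mathbf 1\{\text{the edges of }H\text{ inside }[t]\text{ are present}\}\prod_{v\le t}F_v^{(b_v(t))}.$$
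A draw hits $v$ with probability at most $F_v/Z$, and then multiplies its factor by $1+b_v/F_v$. Also $Y_t=O(t^e)$. So if $t+1\notin V(H)$, Lemma 8 gives
$$\mathbb EY_{t+1}\le\Big(1+\frac{\gamma}{t}\sum_{v\le t}b_v(t)+O(t^{-1-\kappa})\Big)\mathbb EY_t+O(t^{-K}).$$

If $t+1\in V(H)$, each prescribed edge to $v$ costs $O(F_v/t)$ and lowers $b_v$ by one. A loop costs $O(1/t)$, and the new factor for $t+1$ is bounded. Hence $\mathbb EY_{t+1}\le Ct^{-a}\mathbb EY_t$ if $a$ edges are prescribed at this step.

Iterating, an edge $ij$ with $i\le j$ contributes $O((j/i)^\gamma/j)$. The resulting bound at time $t$ is at least $t^{-e}$, so with $K=e+2$ the additive errors change only the constant. ∎

For $\gamma<\beta<1-\gamma$, we have $p(i,j)\le i^{-\beta}j^{\beta-1}$ for all $i,j$, and $\sum_jp(i,j)j^{-\beta}\le Ci^{-\beta}$. The matrix powers of $p$ therefore satisfy
$$p^{l}(i,j)\le C_{l,\beta}\,i^{-\beta}j^{\beta-1}\qquad(l\ge1).\tag{7}$$
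For any fixed bound on the lengths of the paths and cycles involved, we obtain three facts.

**(F1)** The expected number of cycles through $t$ is $O(1/t)$. The expected number of paths from $i$ to $j\neq i$ is $O((ij)^{-1/2})$. This is (7) with $\beta=1/2$.

**(F2)** Almost surely $G_\infty$ has finitely many subgraphs of each of these kinds: three internally disjoint paths with common ends; two cycles sharing one vertex or joined by a path; a path between two given vertices; a cycle containing, or joined by a path to, a given vertex. Indeed, the expectations are bounded by constant multiples of $\sum_{i,j}(ij)^{-3/2}$.

**(F3)** Fix $\varepsilon,\theta>0$ and a radius. There are $\varepsilon'>0$ and $M$ such that the following holds with probability at least $1-\theta$. The neighbourhoods in $G_n$ of all cycles meeting $(\varepsilon n,n]$ lie in $(\varepsilon'n,n]$ and have at most $M$ vertices. The same holds for the balls in $G_n-uv$ around the children $u>\varepsilon n$ of a fixed vertex $v$.

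To prove (F3), take $\beta\in(\gamma,1/2)$. The expected number of these cycles meeting $[\varepsilon_1n]$ is at most
$$C\sum_{t>\varepsilon n}\sum_{u\le\varepsilon_1n}u^{-2\beta}t^{2\beta-2}=O((\varepsilon_1/\varepsilon)^{1-2\beta}).$$
The expected number of paths that leave a cycle at some $u>\varepsilon_1n$ and end in $[y]$ is at most
$$C\sum_{u>\varepsilon_1n}u^{-1}(y/u)^{1/2}=O\big(\sqrt{y/(\varepsilon_1n)}\big).$$
Choose $\varepsilon_1$ small and apply Markov's inequality with $y=\varepsilon'n$ and with $y=n$. The last sum also handles children of $v$, since in cases (C) and (U) the edge $uv$ has probability $O(1/u)$. We assert and use the statement about children only in those cases.

### 3.2 Patterns

A *pattern* $P$ is a multigraph on $[h]$, oriented towards smaller labels and with out-degrees at most $m$, together with integers $k_1,\dots,k_h$. It *occurs* at $t_1<\dots<t_h$ if these vertices induce $P$ in $G_n$, in this order, and $t_i$ has degree $k_i$ in $G_n$.

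Fix $\varepsilon\in(0,1)$ and put $n'=\lfloor\varepsilon n\rfloor$. In (A) and (U) we also allow *anchors*. For $v\le n'$, let $\Phi_v$ be its weight in $G_{n'}$. Mark each later edge to $v$ with probability $\Phi_v$ divided by the weight of $v$ in that draw. Whenever $v$ is eligible, a draw then gives a marked edge to $v$ with probability $\Phi_v/Z$. In (U), $\Phi_v=1$ and every such edge is marked. An anchor requires a vertex of out-degree $m-1$ in $P$ to send its remaining edge, marked, to a specified $v\le n'$.

**Lemma 10.** *Fix $P$ and a sufficiently large $K$. There is a $G_{n'}$-measurable event $\Omega_n$ of probability $1-O(n^{-K})$ on which, uniformly over $n'<t_1<\dots<t_h\le n$,*
$$\mathbb P(P\text{ occurs at }\mathbf t\mid G_{n'})=n^{-e(P)}\prod_{\text{anchors}}\frac{\Phi_v}{n}\cdot\big(\phi_P(\mathbf t/n)+o(1)\big).$$
*In (A) the error is $O(n^{-\kappa})$. The function $\phi_P$ is bounded and continuous, does not depend on the initial graph or on the anchor vertices, and factorises over the components of $P$.*

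*It is positive on $\varepsilon<x_1<\dots<x_h<1$ provided the rule permits the loops and multiple edges of $P$, each $k_i\ge m+\operatorname{indeg}_P(i)$, and, in case (C), each $k_i\le d$.*

*Proof.* Let $\Omega_n$ be the event that the conditional probability of a bad time in $[n',n]$ is at most $n^{-K}$. Lemma 8 bounds its complement. Put $\bar\eta=1/n+\max_{n'\le t\le n}\eta_t$.

Track the degrees of $t_1,\dots,t_h$. Discard histories in which a degree exceeds its prescribed value or an edge requirement is violated. This leaves a fixed finite state space. Following a good time, there are two kinds of step.

- When $t\notin\{t_1,\dots,t_h\}$ arrives, a tracked vertex of degree $k$ gains an edge with probability $(1+O(\bar\eta))mf(k)/(\lambda t)$. Two or more gains have probability $O(n^{-2})$.
- When $t_i$ arrives, suppose $a$ of its edges are prescribed, counting any anchor. Its requirements are met with probability $(1+O(\bar\eta))(\lambda t_i)^{-a}$ times a factor depending only on the prescribed multiplicities and the current degrees of its prescribed parents in $P$. An anchor contributes a further factor $\Phi_v$.

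After the displayed powers of $n$ and factors $\Phi_v$ are removed, the state probabilities obey a finite linear recursion. Its errors are $O(\bar\eta/n)$ at ordinary steps and $O(\bar\eta)$ at the $h$ special steps. Bad times are negligible for large $K$.

By Gronwall's inequality, the result is within $O(\bar\eta)$ of the following expectation, which defines $\phi_P$. Start vertex $i$ at time $x_i=t_i/n$ with its birth degree. Let the degrees increase independently at rate $mf(k)/(\lambda x)$ at time $x$. At each $x_i$, multiply by the factor for that special step and add the prescribed edges. At time $1$, multiply by the indicator that the degrees are $k_1,\dots,k_h$.

Different components of $P$ involve independent chains, which gives the factorisation. The other properties follow directly from this description. ∎

### 3.3 Logical reduction

Fix a sentence $\varphi$. By Gaifman's theorem [5], it is a Boolean combination of sentences $\chi$ of the form "there are $l$ vertices, pairwise at distance greater than $2r$, each satisfying $\psi$". Here the quantifiers of $\psi(x)$ range over the $r$-ball of $x$. Let $\rho\ge2$ be at least twice every radius $r$ that appears. Call a cycle *short* if its length is at most $\rho+1$.

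Let $C_n$ consist of the initial vertices and the vertices of short cycles. Let $D_n$ be the subgraph induced on the vertices within distance $\rho$ of $C_n$, with $C_n$ distinguished.

Call a finite rooted oriented tree of depth $r$ *feasible* if every vertex at depth less than $r$ has $m$ parents and, in (C), degree at most $d$.

Suppose $\psi$ holds at the root of a feasible tree. Order the tree compatibly with its orientation. Prescribe the tree degree at each vertex of depth less than $r$, and the degree $m+\operatorname{indeg}$ at depth $r$. By Lemma 10, the number of occurrences in $(n/2,n]$ has mean $\Theta(n)$ and variance $o(n^2)$. Indeed, disjoint non-adjacent pairs of occurrences factorise, and all other pairs contribute $O(n)$. By (F1), the expected number of pairs in $(n/2,n]$ within distance $2r$ is $O(n)$. Hence $\chi$ holds whp.

Otherwise every vertex satisfying $\psi$ is within distance $r$ of $C_n$. The $r$-balls of such vertices, and the paths of length at most $2r$ between them, lie in $D_n$. So $\chi$ is equivalent to a sentence about $D_n$.

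It therefore suffices to prove that, for each fixed $q$, the set of sentences of quantifier depth at most $q$ true in $D_n$ converges in distribution. In (C) we take $q\ge d$.

### 3.4 Saturation of old vertices

For an edge $uv$, the *branch* of depth $j$ at $u$, away from $v$, is the $j$-ball around $u$ in $G_n-uv$. It is a *child branch* or a *parent branch* of $v$ according to the orientation of the edge. It is *clean* if it is a tree containing neither $v$ nor an initial vertex.

We define *types* of clean branches recursively. At depth $0$ there is one child type and one parent type. At depth $j\ge1$, the type records the types of the depth-$(j-1)$ parent branches of the root inside the branch. It also records the number, truncated at $q$, of its child branches of each type.

In (A) and (U), we consider all types of finite oriented trees with the correct numbers of parents above the last level: $m-1$ at the root of a child branch, and $m$ elsewhere. In (A), call all these types *abundant*.

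In (U), consider the following random tree, which is the local limit of [2]. A vertex has an age $a>0$. Its new parents have independent ages $a+\mathrm{Exp}(1)$. Its new children have ages forming a Poisson process of rate $m$ on $(0,a)$. Let $p_\sigma(a)$ be the probability that a branch with root age $a$ has type $\sigma$.

At a vertex of age $a$, the numbers of child branches of the different types are independent Poisson variables with means $m\int_0^ap_\sigma$. By induction on depth, $p_\sigma(a)$ is positive and converges exponentially fast as $a\to\infty$. Indeed, each of these means either grows linearly or converges exponentially fast to a positive finite limit, and parents have age at least $a$.

Call $\sigma$ *abundant* if $\lim p_\sigma(a)>0$, and *rare* otherwise. The limiting description gives:

$(*)$ A type is abundant if its parent branches have abundant types and it has $q$ child branches of every abundant type of the next smaller depth.

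Fix $q'$. In (A) and (U), call $v$ *saturated* if, for every abundant child type of depth at most $\rho$, it has at least $q'$ clean child branches of that type. In (C), call $v$ *saturated* if all vertices within distance $\rho$ of it have degree at least $d$.

**Lemma 11.** *There are $c,C>0$ and events $\Omega_n$ of probability $1-o(1)$ such that, for $v\le t\le n$,*
$$\mathbb P(\Omega_n\cap\{v\text{ is not saturated in }G_n\}\mid G_t)\le C(t/n)^c.$$

*Proof.* We may assume $n/t$ is large. In (C) and (U), $\Omega_n$ is the whole space.

*Case (C).* At step $u$, a vertex of degree less than $d$ gains an edge with conditional probability at least $c/u$. Split $[t,n]$ into $(\rho+1)d$ intervals of equal logarithmic length, and group them into blocks of $d$. Within one block, a given vertex reaches degree $d$ except with probability $O((t/n)^c)$.

Once all vertices at distance less than $i$ from $v$ have degree at least $d$, the set of vertices at distance $i$ is final and has bounded size. Use the next block for this set, for $i=0,\dots,\rho$.

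*Case (A).* It suffices to treat types of depth $\rho$, since every shorter type is a truncation of one. Represent such a type by a tree pattern whose root is anchored at $v$. Apply Lemma 10 with $\varepsilon=1/2$, and let $X$ count the occurrences.

Given $G_{n'}$, on $\Omega_n$, we have $\mathbb EX\asymp\Phi_v$. Disjoint non-adjacent pairs of occurrences contribute $(1+O(n^{-\kappa}))(\mathbb EX)^2$ to $\mathbb EX^2$. An occurrence is determined by its root. So the other pairs of distinct occurrences form connected patterns with two anchors, and contribute $O(\Phi_v^2/n)$. Chebyshev's inequality gives
$$\mathbb P(X<q'\mid G_{n'})\le C/\Phi_v+Cn^{-\kappa}.$$

At step $u$, the weight $F$ of $v$ increases with probability at least $cF/u$. Since $1/F-1/(F+1)\ge c/F^2$, the expectation of $1/F$ is multiplied by at most $1-c/u$. Thus $\mathbb E(1/\Phi_v\mid G_t)\le C(t/n)^c$, as required.

*Case (U).* Put $a=\log(n/t)$. In the random tree above, take the children of age at most $a/3$ of a vertex of age $a$, together with their branches of depth $\rho$. The number of each abundant type is Poisson with mean at least $ca$. So it is at least $q'$ except with probability $O(e^{-ca})$.

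The expected number of vertices reached without a parent step that increases age by more than $a/(3\rho)$ is $O(a^{\rho+1})$. Hence, except with probability $O(e^{-ca})$, no such step occurs and the forest has at most $R=e^{a/10}$ vertices. Give a vertex of age $x$ the label $\lceil ne^{-x}\rceil$. All labels are then at least $t'=te^{a/3}$.

Explore the corresponding branches of $v$ in $G_n$, revealing the parents and children of one vertex $y$ at a time. Continue while at most $R$ vertices have been found, all with labels at least $t'$. The unrevealed choices of different vertices are independent, and are uniform subject to avoiding $O(R)$ known vertices. Consequently:

- a new parent of $y$ is within total variation distance $O(R/t')$ of uniform on $[y]$;
- the unfound vertices $u>y$ are children of $y$ independently, with probabilities $m/u+O(R/u^2)$;
- a new edge meets a vertex already found with probability $O(R/t')$.

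In the labelled random tree, a parent's label is within $O(1/t')$ of uniform on $[y]$. The number of children with label $u>y$ is Poisson with mean $m\log(u/(u-1))$. Each step can therefore be coupled with error $O(R/t')$. The total error is $O(R^2/t')=O(e^{-2a/15})$. ∎

### 3.5 The structure of $D_n$

Call a short cycle of $G_\infty$ *isolated* if its $\rho$-neighbourhood is unicyclic and it is at distance greater than $2\rho+1$ from all initial vertices and all other short cycles. Let $C_*$ consist of the initial vertices and the vertices of non-isolated short cycles. By (F2), $C_*$ is almost surely finite.

For large $n$, $D_n$ is the disjoint union of the $\rho$-neighbourhood of $C_*$, called the *core*, and the $\rho$-neighbourhoods of the isolated cycles in $G_n$, called *cells*. In (C), the core is eventually constant.

To describe the core in general, take a breadth-first forest of the $\rho$-neighbourhood of $C_*$ in $G_\infty$. By (F2), only finitely many edges lie outside the forest. Take $C_*$, the ends of these edges, and their forest paths to $C_*$. Close this set under taking parents within the neighbourhood. The result $X$ is finite, since parents have smaller labels. Call it the *skeleton* of the core.

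The skeleton of a cell is its cycle, closed under taking parents within the cell. It has bounded size, and its isomorphism type is determined by the oriented cycle, which we call the *shape* of the cell.

Each cell, and the core for large $n$, consists of its skeleton with clean child branches attached. At a skeleton vertex at distance $i<\rho$ from $C_n$, these branches have depth $\rho-i-1$. The *class* of a cell or of the core records its skeleton and, at each skeleton vertex, the number of attached branches of each type, truncated at $q$. There are finitely many classes of cells.

We use the standard Ehrenfeucht–Fraïssé composition principle (see [7]). The depth-$q$ theory of a disjoint union depends only on the number, truncated at $q$, of summands with each depth-$q$ theory. The same holds for rooted trees attached at a vertex of a fixed graph. Thus the depth-$q$ theory of $D_n$ is determined by the class of the core and the numbers of cells in each class, truncated at $q$.

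In (A) and (U), call a class of cells *mature* if all its counts of abundant types equal $q$. In (C), call it mature if every vertex at distance less than $\rho$ from the cycle has degree $d$. In (A) and (C), each shape has exactly one mature class.

### 3.6 Convergence

**Step 1: immature cells and rare branches are young.** Take $q'=q+2$. A cell is mature if all its skeleton vertices are saturated, since each has at most two children in the skeleton. If the youngest vertex of its cycle is $t$, these are among boundedly many vertices determined by $G_t$ and the cycle. By (F1) and Lemma 11, the probability of an immature cell with its cycle in $[\varepsilon n]$ is at most
$$o(1)+C\sum_{t\le\varepsilon n}t^{-1}(t/n)^c=O(\varepsilon^c)+o(1).\tag{8}$$

In (U), suppose a clean child branch with root $u$ has rare type. By $(*)$, either $u$ or one of its ancestors within $\rho$ generations is not saturated. A fixed vertex $v$ has $u$ as a child with probability $O(1/u)$. So (8) also bounds the probability that $v$ has a rare child branch with root in $[\varepsilon n]$.

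**Step 2: a Poisson limit.** Let $\mathbf N_n$ list the numbers of cells in the immature classes. In (U), fix finitely many vertices and one depth less than $\rho$ for each. Include in $\mathbf N_n$ their numbers of clean child branches of each rare type of that depth. We claim that $\mathbf N_n$ converges to a vector of independent Poisson variables.

Fix $\theta>0$. By Step 1, (F3) and the finiteness of $C_*$, with probability at least $1-\theta-o(1)$ the vector $\mathbf N_n$ is obtained by counting occurrences in $(\varepsilon'n,n]$ of a finite list of patterns. Each pattern describes the full neighbourhood of a cycle or a full anchored branch. So each has as many edges as vertices, counting anchors as edges.

Distinct occurrences have distinct cycles or anchor edges. If two of them meet or are adjacent, their union has more edges than vertices. By Lemma 10, such tuples contribute $O(1/n)$ to the joint factorial moments. For the other tuples, Lemma 10 factorises. The joint factorial moments thus converge to products of powers of the integrals $\int\phi_P$, and the pattern counts converge to independent Poisson variables.

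Let $\theta\to0$, enlarging the list and decreasing $\varepsilon'$. The means increase, and they stay bounded because the approximation shows that $\mathbf N_n$ is tight. This proves the claim. The mean for a rare type is positive by Lemma 10, and does not depend on the fixed vertex.

The functions $\phi_P$ do not depend on the initial graph. The same limit therefore holds conditionally on any possible value of $G_t$, for fixed $t$. Every event determined by $G_\infty$ can be approximated in probability by events determined by some $G_t$. Hence *the same limit holds conditionally on any event of positive probability determined by $G_\infty$.*

**Step 3: mature classes have many cells.** Fix a shape permitted by the rule. Apply the moment argument of Step 2 to the bare cycle, with prescribed degrees $m+\operatorname{indeg}$. Conditionally on any event of positive probability, this shape occurs in $(n/2,n]$ with probability bounded away from zero as $n\to\infty$. The event that $G_\infty$ has only finitely many cycles of this shape must therefore have probability zero. All but finitely many of these cycles are isolated.

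Condition on the skeletons of the first $J$ isolated cycles of this shape, which have countably many possible values. By Lemma 11, their cells are mature whp. In (U), Steps 1 and 2 show that their classes are asymptotically independent. They also show that each mature class of this shape has a positive limiting probability that does not depend on $J$. In (A) and (C) the mature class is unique.

Letting $J\to\infty$, we conclude that whp every mature class of a permitted shape contains at least $q$ cells.

**Step 4: conclusion.** Condition on $C_*$, $X$ and $G_\infty[X]$, and in (C) on the whole finite limiting core. There are countably many possible values.

In (C), the class of the core is eventually fixed. In (A) and (U), Lemma 11 with $q'=q+|X|$ shows that all its abundant counts equal $q$ whp. By Steps 1 and 2, its rare counts, if any, converge jointly with the numbers of immature cells. By Step 3, the truncated numbers of mature cells are deterministic whp.

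Thus the depth-$q$ theory of $D_n$ converges in distribution under each conditioning. By dominated convergence it converges unconditionally. By Section 3.3, $\mathbb P(G_n\models\varphi)$ converges. ∎
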